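\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\I{\mathsf{i}}
\def\sC{\mathsf{C}}
\def\np{\mathsf{np}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\reg}{reg}
\allowdisplaybreaks[2]

\title[Roots of unity and topological recursion]{Figure eight knot at roots of unity and non-perturbative topological recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Non-perturbative topological recursion is shown to compute the all-orders asymptotic expansion of the colored Jones polynomial of the figure eight knot near every root of unity, normalization included. For a root of order $k$, the spectral curve has genus $k-1$ and the theta characteristic is a torsion point determined by the $A$-polynomial. The case $k=1$ sharpens a theorem of Hock and Shadrin.
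\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The colored Jones polynomials $J_N(q)$ of a knot come from representation theory, yet their behavior for large $N$ is expected to reflect the hyperbolic geometry of the knot complement. The volume conjecture \cite{Kas,MM} concerns the value at $q=e^{2\pi\I/N}$. Gukov's extension \cite{Guk} lets $X=q^N$ vary, and it predicts a complete asymptotic series whose coefficients live on the zero locus of the $A$-polynomial \cite{CCGLS}.

In these statements $q$ tends to $1$. Zagier \cite{Zag} discovered that the Kashaev invariant should have a separate asymptotic series near each root of unity $\zeta$. Dimofte and Garoufalidis \cite{DG} proposed to express these series as formal Gaussian integrals, and for the figure eight knot the expansions were established in \cite{BD,GZ}. Murakami \cite{Mur} formulated a version in which $X$ varies, and obtained its leading term for the figure eight knot at $\zeta=1$.

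Topological recursion (TR) \cite{EO} attaches a family of multidifferentials to a spectral curve. Its non-perturbative version \cite{EM,ABDKS} combines them with a theta function. Building on \cite{DFM}, Borot and Eynard \cite{BE} conjectured that the series at $\zeta=1$ is a non-perturbative wave function of the $A$-polynomial curve. Hock and Shadrin \cite{HS} recently proved this for the figure eight knot. Their theorem is an equality of logarithmic differentials, so it determines the series up to a factor in $1+\hbar\mathbb C[[\hbar]]$.

In this article we prove, for the same knot, that TR computes the series at \emph{every} root of unity, and we determine the missing factor. We know of no earlier result or conjecture that relates TR to the knot series at $\zeta\neq1$.

\subsection{Main statement}
Throughout, $k\geq1$, $a\bar a\equiv1\pmod k$, and
\begin{align}
 \zeta=e^{2\pi\I a/k},\qquad q=\zeta e^{\hbar},\qquad h=k^2\hbar,\qquad \kappa=\log\tfrac{3+\sqrt5}2 .
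\end{align}
Let $A^{\mathsf{geom}}$ be the geometric factor of the $A$-polynomial of the figure eight knot. By \cite[Section~4.1]{HS}, the curve $A^{\mathsf{geom}}(X^k,Y)=0$ is birational to
\begin{align}\label{eq:Sigma}
 \Sigma^\circ=\{(X,z)\in(\mathbb C^*)^2: z+z^{-1}+1=w+w^{-1}\},\qquad w=X^k,\qquad Y=\frac{wz-1}{w-z}.
\end{align}
Put $\xi=X+X^{-1}$ and let $T_k$ be the polynomial with $T_k(\xi)=w+w^{-1}$. The quotient of $\Sigma^\circ$ by $\iota\colon X\mapsto X^{-1}$ is
\begin{align}\label{eq:C}
 \sC^\circ=\{(\xi,z)\in\mathbb C\times\mathbb C^*: z+z^{-1}+1=T_k(\xi)\}.
\end{align}
Its smooth compactification $\sC$ has genus $k-1$.

The polynomial $J_N=J_{N,0}$ belongs to a family of descendants $J_{N,d}$, $d\in\mathbb Z$, defined in \eqref{eq:habiro}. For each $d$ we consider two multivalued wave functions on $\sC$:
\begin{itemize}
 \item $\Psi_d$ is the formal Gaussian integral attached to the sum that defines $J_{N,d}$.
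 \item $\Psi_d^{\np}$ is the wave function of non-perturbative TR on $\sC$, with disk differential $\log Y\,d\log w$ and expansion parameter $h$. Its theta characteristic is given by the $\bar a$-th power of the regulator of the pair $((-1)^{k-1}Y,X)$, and it is normalized at a point at infinity.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $\zeta$ be any root of unity, $d\in\mathbb Z$, and $m\geq1$. Put
\begin{align}\label{eq:regime}
 \hbar=\frac{2\pi\I m+s}{kN},\qquad X=q^N,\qquad \tilde q=\exp\Big(\frac{2\pi\I\bar a}{k}-\frac{4\pi^2}{h}\Big).
\end{align}
For $s$ in a complex neighborhood of $(-\kappa,\kappa)$ we have, to all orders as $N\to\infty$,
\begin{align}\label{eq:main}
 J_{N,d}(q)\sim\frac{1-\tilde q^{\,m}}{X^{1/2}-X^{-1/2}}\,J_m(\tilde q)\sqrt{\frac{2\pi}{h}}\;\Psi_d
 \qquad\text{and}\qquad
 \Psi_d=\epsilon\sqrt k\;e^{(\frac1{24}-d)\hbar}\,\Psi^{\np}_d .
\end{align}
Here $\epsilon$ is a root of unity that depends only on $\zeta$, $d$, and the branches of the two wave functions.
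\end{theorem}

The precise form of the first relation is Proposition~\ref{prop:expansion}. The second one is our main result, and it is an identity of formal series on the whole curve.

The setting of \cite{HS} is $k=m=1$, $d=0$, and $s$ near $(0,\kappa)$. There we obtain their identity without the differential (Corollary~\ref{cor:k=1}). At $s=0$ we find that Zagier's series for the figure eight knot are special values of TR wave functions (Corollary~\ref{cor:kashaev}).

\subsection{Main idea of the construction}
Near $\zeta$, it is the product of $k$ consecutive factors of the Habiro--L\^e summand that varies slowly. To leading order this product depends on $X$ through $X^k$, which explains the curve \eqref{eq:Sigma}. The leading amplitude, however, is a sum over $k$ saddle points. It has zeros, and it has monodromy in the $k$-th roots of unity. It turns out to be a theta function on $\sC$, up to prime forms.

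We compare the two wave functions order by order. This follows \cite{HS}, where local second-order equations remove the poles of the first difference, and the difference then vanishes because the genus is zero. For $k>1$ the genus is positive, and the first difference is a holomorphic section of a line bundle of degree $k-1$. A Wronskian argument shows that this bundle has only one section up to scale. An exact evaluation of $\Psi_d$ at infinity then makes the difference vanish, and it also produces the constant in \eqref{eq:main}.

\subsection{Outline of the article}
In Sec.~\ref{sec:jones} we define $\Psi_d$ and state the asymptotic expansion, which is proved in Sec.~\ref{sec:analytic}. In Sec.~\ref{sec:curve} we identify the monodromy of $\Psi_d$, define $\Psi_d^{\np}$, and list the consequences of Theorem~\ref{thm:main}. The two wave functions are compared in Sec.~\ref{sec:comparison}. The appendix illustrates the case $\zeta=-1$.

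\subsection{Beyond the figure eight knot}
One would like to have Theorem~\ref{thm:main} for other hyperbolic knots, and we do not prove this. The proof of Lemma~\ref{lem:np-regular} applies to any compact spectral curve with simple ramification, but Lemmas~\ref{lem:infinity} and~\ref{lem:sections} use the explicit form of our integral. Also, we work on the quotient $\sC$ throughout. For $k=1$ this is equivalent to the formulation of Borot and Eynard by a $2|2$ kernel on the $A$-polynomial curve \cite[Lemma~5.2]{HS}. We do not address such a reformulation for $k>1$.

\section{Colored Jones polynomial}\label{sec:jones}

\subsection{Descendants and the formal integral}
Set
\begin{align}\label{eq:habiro}
 J_{N,d}(q)=\sum_{n=0}^{N-1}q^{dn}H_n,\qquad H_n=\prod_{j=1}^n\big(q^N+q^{-N}-q^j-q^{-j}\big).
\end{align}
For $d=0$ this is the reduced colored Jones polynomial of the figure eight knot \cite{Hab,Le}. For other $d$ it is a descendant in the sense of \cite{GK}.

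The critical values of $T_k$ lie in $\{\pm2\}$, so $T_k-3$ and $T_k+1$ have simple roots. Hence $\sC^\circ$ is smooth, and $\xi\colon\sC\to\mathbb P^1$ is a double cover with deck transformation $\sigma\colon z\mapsto z^{-1}$. It ramifies at the $2k$ points of $\mathcal R=\{z=\pm1\}$, which gives the genus $k-1$. The complement of $\sC^\circ$ consists of two points $\infty_\pm$, where $z\sim\xi^{\pm k}$.

Let $t_*$ be a nondegenerate critical point of a holomorphic function $V$, and let $f$ be a power series in $h$ with holomorphic coefficients. The formal Gaussian integral is the saddle point series
\begin{align}
 \frac1h\int e^{V/h}f\,dt=\sqrt{\frac{2\pi}{-hV''(t_*)}}\;e^{V(t_*)/h}\big(f(t_*)+O(h)\big).
\end{align}
The coefficients in the bracket are polynomials in $1/V''(t_*)$ and in the derivatives of $V$ and $f$ at $t_*$. This integral is invariant under changes of variable, commutes with derivatives in parameters, and vanishes on total derivatives.

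Let $P(u)$ be holomorphic and nonzero near the $k$ solutions of $u^k=e^{t_*}$, and choose a branch $\ell$ of $\log P$ near each of them. We regard the solutions of $u^k=e^t$ as functions of $t$, and let $V$ be a primitive of $\sum_u\ell(u)$. With the Bernoulli polynomials $B_r$, put
\begin{align}\label{eq:Pi}
 \Pi(t;u)=\exp\bigg(\frac{V(t)}h+\sum_{r\geq1}\frac{h^{r-1}}{r!}\sum_{j=0}^{k-1}B_r\big(1-\tfrac jk\big)\,\partial_t^{r-1}\ell(\zeta^{-j}u)\bigg).
\end{align}
The operator applied to $\ell(\zeta^{-j}u)$ is $e^{-jh\partial_t/k}/(1-e^{-h\partial_t})$. Thus $\Pi$ is the Euler--Maclaurin expansion of $\prod_{j\geq0}P(q^{-j}u)$. If $t_*$ is a nondegenerate critical point of $V$, we define, in the spirit of \cite{DG},
\begin{align}\label{eq:FGI}
 \mathcal I_d[P]=\frac1h\int\sum_{u^k=e^t}u^d\,\Pi(t;u)\,dt .
\end{align}

Now take $p=(\xi,z)\in\sC^\circ$ and $P(u)=\xi-u-u^{-1}=X(1-u/X)(1-1/(uX))$. Then
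\begin{align}\label{eq:norm}
 \prod_{u^k=e^t}P(u)=T_k(\xi)-2\cosh t,
\end{align}
which equals $1$ when $e^{t}=z$. So we take $e^{t_*}=z$ and branches with $\sum_u\ell(u)=0$ at $t_*$. We get $V'(t_*)=0$ and $V''(t_*)=-(z-z^{-1})$. For $p\notin\mathcal R$ we write
\begin{align}\label{eq:Psi}
 \mathcal I_d[P]=\sqrt{\frac{2\pi}h}\,\Psi_d,\qquad \Psi_d=\frac{e^{S_0/h}}{\sqrt{z-z^{-1}}}\,\Phi_d,\qquad \Phi_d=\sum_{r\geq0}h^rF_{d,r},
\end{align}
where $S_0=V(t_*)$. The series $\Phi_d$ does not depend on the choice of the primitive $V$. Its leading term is
\begin{align}\label{eq:F}
 F_d\coloneqq F_{d,0}=\sum_{u^k=z}u^d\exp\Big(-\sum_{j=0}^{k-1}\frac jk\,\ell(\zeta^{-j}u)\Big).
\end{align}

\begin{lemma}\label{lem:chi}
The coefficients $F_{d,r}$ are meromorphic on the universal cover of $\sC^\circ$, with poles only over $\mathcal R$, and $F_d$ is holomorphic. Their monodromy is a character $\chi$ of $H_1(\sC^\circ)$ with $\chi^k=1$, independent of $d$ and $r$.
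\end{lemma}

\begin{proof}
By \eqref{eq:norm}, $P$ has no zero at the solutions of $u^k=z$. So the only denominator in the Gaussian expansion that can vanish is $z-z^{-1}$. Two admissible choices of branches differ by $\ell(u)\mapsto\ell(u)+2\pi\I n_u$ with $\sum_un_u=0$. This change multiplies $e^{-V/h}\Pi(t;u)$ by
\begin{align}\label{eq:chi}
 \exp\Big(-\frac{2\pi\I}k\sum_{j=0}^{k-1}j\,n_{\zeta^{-j}u}\Big).
\end{align}
Because $\sum_u n_u=0$, this root of unity is the same for all $u$.
\end{proof}

\subsection{Colored Jones polynomial expansion}\label{subsec:expansion}
In the regime \eqref{eq:regime}, put $\Lambda=2\pi\I m+s$, so that $h=k\Lambda/N$. Let $0\leq c<k$ be the residue of $aN+m$ modulo $k$. Then $X=e^{(s+2\pi\I c)/k}$ and $w=e^s$. We set $X^{1/2}=(-1)^ce^{(s+2\pi\I c)/2k}$.

On the strip $0<\Im(t\pm s)<2\pi$ we use the branches
\begin{align}\label{eq:branch}
 \ell(u)&=\Log\Big(1-\frac uX\Big)+\Log\Big(1-\frac1{uX}\Big)+\frac{s+2\pi\I c}k-2\pi\I c\,\delta_{u,e^{t/k}},
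 \\ \label{eq:V}
 V(t)&=st+\Li_2(e^{-s-t})-\Li_2(e^{t-s}),
\end{align}
where $\Log$ and $\Li_2$ are principal. They satisfy $V'=\sum_u\ell(u)$. The saddle point is $t_*=2\pi\I-\I\arccos(\cosh s-\frac12)$, and $S_0=V(t_*)$ is the action of \cite[Theorem~1.1]{Mur}. Differentiating \eqref{eq:V} in $s$ gives
\begin{align}\label{eq:dS0}
 dS_0=\log Y\,d\log w .
\end{align}

\begin{proposition}\label{prop:expansion}
There is a complex neighborhood $U$ of $(-\kappa,\kappa)$ on which $\Re(S_0/\Lambda)>0$ and, for every $R\geq1$,
\begin{align}\label{eq:expansion}
 J_{N,d}(q)=\frac{1-\tilde q^{\,m}}{X^{1/2}-X^{-1/2}}\sqrt{\frac{2\pi}h}\,\frac{e^{S_0/h}}{\sqrt{z-z^{-1}}}
 \bigg(J_m(\tilde q)\sum_{r<R}h^rF_{d,r}+O(MN^{-R})\bigg)+O(1),
\end{align}
uniformly for $s$ in compact subsets of $U$. Here $M=\max(|\tilde q|,|\tilde q|^{-1})^{m(m-1)}$, the square roots are principal, and the $F_{d,r}$ are evaluated at $(X+X^{-1},e^{t_*})$ with the branches \eqref{eq:branch}.
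\end{proposition}

At $X=1$ the first fraction is defined by continuity in $s$. Note that $|J_m(\tilde q)|/M\to1$ if $m=1$ or $\Re s\neq0$, and that $e^{S_0/h}$ grows exponentially.

\section{The all-orders asymptotic expansion}\label{sec:analytic}

\subsection{Structure of the argument}
We follow the scheme of \cite{Mur}, with one quantum dilogarithm for each residue class modulo $k$; related factorizations at $s=0$ appear in \cite{BD,GZ}. The sum \eqref{eq:habiro} splits into $m$ blocks. Up to a constant factor, all blocks are interpolated by the same holomorphic functions, and the residue theorem turns each block into the same saddle point integral.

\subsection{Interpolation of the summands}
For $\Im\hbar>0$, Faddeev's quantum dilogarithm \cite{Fad}
\begin{align}
 \phi(v)=\exp\bigg(\frac14\int_{\mathbb R+\I0}\frac{e^{(v/\pi\I-1)x}\,dx}{x\sinh x\,\sinh(k\hbar x/2\pi\I)}\bigg),\qquad 0<\Im v<2\pi,
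\end{align}
extends to a meromorphic function on $\mathbb C$ with
\begin{align}\label{eq:phi}
 \frac{\phi(v-k\hbar/2)}{\phi(v+k\hbar/2)}=1-e^v,\qquad \frac{\phi(v)}{\phi(v+2\pi\I)}=1+e^{2\pi\I v/k\hbar}.
\end{align}
For fixed $\alpha$, as $\hbar\to0$ in a closed subsector of the upper half-plane,
\begin{align}\label{eq:phi-asymp}
 \log\phi\big(v+(\alpha-\tfrac12)k\hbar\big)\sim\sum_{r\geq0}\frac{B_r(\alpha)}{r!}(k\hbar)^{r-1}\Li_{2-r}(e^v),
\end{align}
locally uniformly in $0<\Im v<2\pi$. See \cite[Section~2]{Mur} and \cite[Section~3.2]{HS}.

Let $\tilde H_b$, $0\leq b<m$, be the summands of $J_m(\tilde q)$ in \eqref{eq:habiro}.

\begin{lemma}\label{lem:interpolation}
There are functions $f_\varrho$, $\varrho\in\mathbb Z/k$, holomorphic on the strip $0<\Im(t\pm s)<2\pi$, with $f_\varrho(t)\sim\Pi(t;\zeta^\varrho e^{t/k})$ locally uniformly in $(t,s)$, and with the following property. Suppose that $n\Lambda/N=t+2\pi\I b$, with $t$ in a fixed compact part of the strip and $N$ large. Put $\varrho=n+\bar ab$. Then $q^n=\zeta^\varrho e^{t/k}$ and
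\begin{align}\label{eq:interpolation}
 H_n=\frac{1-\tilde q^{\,m}}{X^{1/2}-X^{-1/2}}\,\tilde H_b\,f_\varrho(t).
\end{align}
\end{lemma}

\begin{proof}
Put $u=\zeta^\varrho e^{t/k}$. Let $v_j^+$ and $v_j^-$ be the logarithms of $\zeta^j/(uX)$ and $\zeta^{-j}u/X$ with imaginary parts in $(0,2\pi)$. Define
\begin{align}
 f_\varrho(t)=X^{1/2}e^{2\pi\I c\varrho/k}e^{st/h}\prod_{j=0}^{k-1}\frac{\phi\big(v_j^++(j-\frac k2)\hbar\big)}{\phi\big(v_j^--(j-\frac k2)\hbar\big)}.
\end{align}
Insert \eqref{eq:phi-asymp}, with $\alpha=j/k$ in the numerators and $\alpha=1-j/k$ in the denominators. We have $\partial_tv_j^\pm=\mp1/k$ and $B_r(1-\alpha)=(-1)^rB_r(\alpha)$. Hence the terms with $r\geq1$ are those produced in \eqref{eq:Pi} by the two logarithms in \eqref{eq:branch}. The terms with $r=0$ add up to $(V-st)/h$, since $\sum_j\Li_2(\zeta^jy)=\Li_2(y^k)/k$. The constants in \eqref{eq:branch} contribute the factor $X^{1/2}e^{2\pi\I c\varrho/k}$ to $\Pi$. This proves the asymptotic statement.

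Next, we have
\begin{align}
 (1-X^{-1})H_n=X^n\prod_{n'=N-n}^{N+n}(1-q^{-n'}).
\end{align}
In each residue class of $n'$ modulo $k$, write $q^{-n'}=e^v$ with $v=2\pi\I l/k-n'\hbar$, where $l\equiv-an'$ and $m-b\leq l<m-b+k$. By the first relation in \eqref{eq:phi}, the product over the class telescopes to $\phi(v-k\hbar/2)$ at the largest $n'$, divided by $\phi(v+k\hbar/2)$ at the smallest $n'$. The denominators so obtained are those of $f_\varrho$.

At the largest $n'$ we have $\Im v<0$ exactly when $l\leq m+b$. In that case we use the second relation in \eqref{eq:phi} to replace $l$ by $l+k$, and repeat if necessary. Each step produces the factor $1-e^{2\pi\I v/k\hbar}=1-\tilde q^{\,l}$. We arrive at the numerators of $f_\varrho$, and every $l$ with $m-b\leq l\leq m+b$ is used once. Finally,
\begin{align}
 X^n=e^{2\pi\I c\varrho/k}e^{st/h}\,\tilde q^{\,-mb},\qquad
 \tilde q^{\,-mb}\prod_{l=m-b}^{m+b}(1-\tilde q^{\,l})=(1-\tilde q^{\,m})\tilde H_b,
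\end{align}
which gives \eqref{eq:interpolation}.
\end{proof}

\subsection{The contours}
Let $s\in(-\kappa,\kappa)$ be real. The points $t$ of the $b$-th block lie on the segment from $t_0=bs/m$ to $t_1=2\pi\I+(b+1)s/m$. Put
\begin{align}
 G(t)=\Re\big(V(t)/\Lambda\big),\qquad y(t)=\Im\big((t-t_0)/\Lambda\big),\qquad G_*=G(t_*).
\end{align}
Then $|e^{V/h}|=e^{NG/k}$, and $G$ is continuous on the closed strip $0\leq\Im t\leq2\pi$.

\begin{lemma}\label{lem:contours}
We have $G_*>0$. On the broken line $\Gamma_0$ with vertices $t_0,0,2\pi\I,t_1$, the function $G$ attains its maximum only at $t_*$, and this maximum is nondegenerate. Moreover, the closed strip contains paths $\Gamma_\pm$ from $t_0$ to $t_1$, with $\pm y>0$ away from the ends, on which $G-2\pi|y|<G_*$.
\end{lemma}

\begin{proof}
In the open strip $V'=\Log(2\cosh s-2\cosh t)$, so $|\Im V'|<\pi$. Thus along a line perpendicular to $\Lambda$ we have $|dG|\leq\pi|dy|$.

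On the horizontal legs of $\Gamma_0$, $V'$ is real and negative, so $G$ decreases away from the imaginary axis. For $t=\I\theta$,
\begin{align}
 \frac{dG}{d\theta}=\frac{2\pi m}{|\Lambda|^2}\log(2\cosh s-2\cos\theta).
\end{align}
This is negative, then positive, then negative again, and its second simple zero is at $t_*$. Also $\int_0^{2\pi}\log(2\cosh s-2\cos\theta)\,d\theta=2\pi|s|$, so $G(0)\leq G(2\pi\I)<G_*$. Finally $V(2\pi\I)=\pi\I(s+|s|)$, so $G(2\pi\I)\geq0$. This proves the first two claims.

The reflection $(s,t)\mapsto(-s,-\bar t)$ changes $G$ by a constant and $y$ by a sign, so we may assume $s\geq0$. If $s=0$, then $\Gamma_0$ is the segment itself. We bend it slightly to either side and use $|dG|\leq\pi|dy|$.

If $s>0$, take $\Gamma_+=\Gamma_0$. Let $\Gamma_-$ follow the real axis from $t_0$ to $t_2=\Re t_1+4\pi^2m/s$ and then go straight to $t_1$. For real $t\in[t_0,s]$ we have $G\leq G(0)<G_*$. For $s<t\leq t_2$ we have $\Im V'=-\pi$ and $\Re V'\leq t$, so
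\begin{align}
 \frac d{dt}\big(G-2\pi|y|\big)\leq\frac{st-6\pi^2m}{|\Lambda|^2}\leq\frac{s^2-2\pi^2m}{|\Lambda|^2}<0 .
\end{align}
The last leg is perpendicular to $\Lambda$, so on it $G-2\pi|y|\leq G(t_1)<G_*$.
\end{proof}

\subsection{The analytic expansion}
\begin{proof}[Proof of Proposition~\ref{prop:expansion}]
Fix a real $s$ and a small $\delta>0$, and first omit the terms for which $n/N$ is within $\delta$ of $\frac1m\mathbb Z$. This shortens the segment of each block. Move $\Gamma_0$ and $\Gamma_\pm$ slightly, so that they lie in the open strip, join the new endpoints, and keep the properties of Lemma~\ref{lem:contours}. We may also assume that $\Gamma_\pm$ meet the segment transversally. The inequalities are strict away from the nondegenerate saddle point, so they persist for nearby complex $s$ after a further small deformation.

In a given block, the points with a given $\varrho$ form part of a progression $t'+h\mathbb Z$. Move the endpoints by $O(1/N)$ to lie halfway between such points. For $f=(\zeta^\varrho e^{t/k})^df_\varrho$, the residue theorem gives
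\begin{align}
 h\sum f(t)=\int_{\Gamma_0}f\,dt+\sum_\pm\int_{\Gamma_\pm}\frac{f\,dt}{e^{\mp2\pi\I(t-t')/h}-1}.
\end{align}
The kernels on $\Gamma_\pm$ are $O(e^{-2\pi N|y|/k})$, so these two integrals are exponentially smaller than $e^{S_0/h}$. The saddle point method applies uniformly to the integral over $\Gamma_0$. After summation over $\varrho$, it yields the series $\mathcal I_d[P]$ for every block. Since $\sum_b\tilde H_b=J_m(\tilde q)$ and $\tilde H_b=O(M)$, we obtain the main term of \eqref{eq:expansion}.

It remains to bound the omitted terms. By \eqref{eq:norm},
\begin{align}
 P(q^{n+1})\cdots P(q^{n+k})=2\cosh s-2\cosh(n\Lambda/N)+O(1/N).
\end{align}
In the omitted ranges, the modulus of this product is below a constant smaller than $1$, because $2\cosh s-2<1$ for real $|s|<\kappa$. So the terms there decay geometrically. The range that starts at $n=0$ contributes $O(1)$. Every other range contributes at most a constant times the retained term just before it. That term is absorbed in the error by \eqref{eq:interpolation} and $G(t_1)<G_*$.
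\end{proof}

\section{Spectral curve and non-perturbative wave function}\label{sec:curve}

\subsection{The monodromy and the \texorpdfstring{$A$}{A}-polynomial}
Let $f,g$ be invertible holomorphic functions on a Riemann surface, and let $\gamma$ be a loop based at $p_0$. Their regulator is
\begin{align}
 \reg(f,g)(\gamma)=\exp\frac1{2\pi\I}\bigg(\int_\gamma\log f\,d\log g-\log g(p_0)\int_\gamma d\log f\bigg).
\end{align}
It is a character of the first homology. It is multiplicative in each argument and antisymmetric, and $\reg(f,1-f)=1$ whenever $1-f$ is also invertible \cite{Bei,Blo}. For a constant $f$, it is $f$ raised to the winding number of $g$. The relevance of the pair $(Y,X)$ to quantization goes back to \cite{CCGLS,GS,BE}, and a link between cyclic dilogarithms and regulators over number fields appears in \cite{CGZ}.

On $\Sigma^\circ$ we have $(wz-1)(w-z)=wz$, so $Y$ is invertible.

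\begin{lemma}\label{lem:regulator}
The character $\chi$ is the unique character of $H_1(\sC^\circ)$ whose pullback to $\Sigma^\circ$ is $\reg\big((-1)^{k-1}Y,X\big)^{\bar a}$.
\end{lemma}

\begin{proof}
The double cover $\Sigma^\circ\to\sC^\circ$ is ramified at $X=1$, so it is surjective on $H_1$. This gives uniqueness. As $\chi^k=1$, it remains to prove that $\chi^a=\reg((-1)^{k-1}Y,X)$ on $\Sigma^\circ$.

Consider the unramified cyclic cover $u^k=z$ of $\Sigma^\circ$. Apply $\reg(f,1-f)=1$ there to $f=u/X$ and $f=1/(uX)$. This gives
\begin{align}
 \reg\big(u,P(u)\big)=\reg\Big(X,\frac{X-u}{uX-1}\Big).
\end{align}
Replace $u$ by $\zeta^{-j}u$ and multiply over $j$. On the right we get $\reg(X,(-1)^{k-1}Y^{-1})=\reg((-1)^{k-1}Y,X)$. On the left, since $\prod_jP(\zeta^{-j}u)=1$, we get $\zeta^{-\sum jn_j}$, where $n_j$ is the winding number of $P(\zeta^{-j}u)$. By \eqref{eq:chi} this is $\chi^a$. So the two characters agree on all loops along which the winding number of $z$ is divisible by $k$.

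It now suffices to check one loop $\gamma_0$ with winding number one. Let $z$ run once around the unit circle, starting from $1$. Let $w$ move from $e^\kappa$ to $1$ on the real axis, then to $e^{2\pi\I/3}$ on the unit circle, and then back the same way. Take the principal root $X=w^{1/k}$.

Along $\gamma_0$ the numbers $P(u)$ are real and nonzero, and they are positive at the start. Their logarithms can therefore be kept real, so $\chi(\gamma_0)=1$. Next, $|Y|=1$ where $w$ is real, and $Y$ is real where $|w|=1$. Hence $\log X\,d\log Y$ is purely imaginary along $\gamma_0$. Since $X$ has winding number zero, the regulator of $\gamma_0$ is a positive real number. Its $k$-th power is $\chi(k\gamma_0)^a=1$, so it equals $1$.
\end{proof}

\subsection{The wave function}
Choose symplectic cycles $\mathfrak A_j,\mathfrak B_j$ in $\sC^\circ\setminus\mathcal R$. They determine the normalized holomorphic differentials $\eta=(\eta_j)$, the period matrix $\mathcal T$, the Bergman kernel $B$, and the prime form $E$.

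At a point of $\mathcal R$ we have $w\neq\pm1$ and $Y=\pm1$, and $\log(\pm Y)$ has a simple zero. We put $\omega_1^{(0)}=\log(\pm Y)\,d\log w$ near this point. Since $Y\circ\sigma=Y\circ\iota=Y^{-1}$, this germ descends to $\sC$, and it is the $\sigma$-odd part of \eqref{eq:dS0}.

Apply TR to $(\sC,\xi,\omega_1^{(0)},\omega_2^{(0)}=B)$. For $2g-2+n>0$ it produces symmetric meromorphic differentials $\omega_n^{(g)}$ with poles only at $\mathcal R$, without residues, and with vanishing $\mathfrak A$-periods. They satisfy the loop equations \cite{EO,BS}: at each point of $\mathcal R$,
\begin{align}\label{eq:loop}
 &\omega^{(g)}_{n+1}(p,\cdot)+\omega^{(g)}_{n+1}(\sigma p,\cdot)\quad\text{is divisible by }d\xi(p),
 \\ \notag
 &\omega^{(g-1)}_{n+2}(p,\sigma p,\cdot)+\sum\omega^{(g_1)}_{n_1+1}(p,\cdot)\,\omega^{(g_2)}_{n_2+1}(\sigma p,\cdot)\quad\text{is divisible by }d\xi(p)^2 .
\end{align}
The sum runs over $g_1+g_2=g$ and all splittings of the other $n$ variables.

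Fix lifts of $\infty_\pm$ to the universal cover of $\sC$. Put $E_\pm=E(p,\infty_\pm)$ and
\begin{align}\label{eq:bullet}
 \int_\bullet=\big(\tfrac12+d\big)\int_{\infty_+}^p+\big(\tfrac12-d\big)\int_{\infty_-}^p,\qquad
 D_d=\Big(\frac{z-z^{-1}}{E_+E_-\,d\xi}\Big)^{1/2}\Big(\frac{E_-}{E_+}\Big)^d .
\end{align}
The function $D_d$ is holomorphic and nonzero on the universal cover of $\sC^\circ$, and it grows like $\xi^{(k-1)/2\pm d}$ at $\infty_\pm$. For real vectors $\mu,\nu$, define
\begin{align}\label{eq:Z}
 Z_d(p)=\sum_{\mathbf n\in\mathbb Z^{k-1}+\mu}e^{\pi\I\,\mathbf n\cdot\mathcal T\mathbf n+2\pi\I\,\mathbf n\cdot(\nu+\int_\bullet\eta)}
 \exp\bigg(\sum_{2g-2+n>0}\frac{h^{2g-2+n}}{n!}\Big(\int_\bullet+\mathbf n\cdot\oint_{\mathfrak B}\Big)^{\otimes n}\omega_n^{(g)}\bigg).
\end{align}
This is the usual non-perturbative series \cite{EM,BE,ABDKS}, written as a lattice sum. Its leading term is $\Theta[\mu,\nu](\int_\bullet\eta)$, and its higher coefficients involve the derivatives of this theta function.

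Continuation along $\mathfrak A_j$ multiplies $Z_d$ by $e^{2\pi\I\mu_j}$. Continuation along $\mathfrak B_j$ multiplies it by $\exp(-\pi\I\mathcal T_{jj}-2\pi\I\nu_j-2\pi\I\int_\bullet\eta_j)$, as one sees by shifting $\mathbf n$. The multipliers of the prime form \cite{Fay} then show that $D_dZ_d$ has constant monodromy. It is $\pm e^{2\pi\I\mu_j}$ along $\mathfrak A_j$, $\pm e^{-2\pi\I\nu_j}$ along $\mathfrak B_j$, and $(-1)^{k-1}$ around $\infty_\pm$, with signs independent of $\mu,\nu,d$. The character $\chi$ also equals $(-1)^{k-1}$ around $\infty_\pm$, by Lemma~\ref{lem:infinity} below.

\emph{We choose the characteristic $(\mu,\nu)$ for which $D_dZ_d$ has monodromy $\chi$.} It is unique modulo integers, its entries lie in $\frac1{2k}\mathbb Z$, and by Lemma~\ref{lem:regulator} it depends only on the $A$-polynomial and on $\zeta$. Finally, we set
\begin{align}\label{eq:Psi-np}
 \Psi_d^{\np}=\frac{e^{S_0/h}}{\sqrt{z-z^{-1}}}\,\Phi_d^{\np},\qquad \Phi^{\np}_d=\mathrm{const}\cdot D_d(p)\,\frac{Z_d(p)}{Z_d(\infty_+)}.
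\end{align}
The constant is fixed by $e^{-S_0/h}\Psi_d^{\np}=\xi^{d-1/2}(1+O(\xi^{-1}))$ at $\infty_+$. Lemma~\ref{lem:sections} will show that $Z_d(\infty_+)$ is invertible.

\subsection{Consequences of the main theorem}

\begin{corollary}\label{cor:kashaev}
Let $N\to\infty$ with $aN\equiv-1\pmod k$, so that $q=\zeta e^{2\pi\I/kN}$ is a primitive $N$-th root of unity. Then, to all orders,
\begin{align}
 J_N(q)\sim\epsilon\,N^{3/2}\,e^{\pi\I/12kN}\,\Psi^{\np}_0\big|_{(\xi,z)=(2,e^{-\pi\I/3}),\ h=2\pi\I k/N}
\end{align}
for a root of unity $\epsilon$ independent of $N$.
\end{corollary}

\begin{proof}
Take $m=1$ and $s=0$ in Theorem~\ref{thm:main}. Then $c=0$, the fraction in \eqref{eq:main} equals $N$, and $\sqrt{2\pi k/h}=e^{-\pi\I/4}\sqrt N$.
\end{proof}

The TR wave functions also solve the quantum $A$-polynomial equation near $\zeta$. Let $\psi_c(s)$, $c\in\mathbb Z/k$, denote $\epsilon\Psi_0^{\np}/(X^{1/2}-X^{-1/2})$ on the branches of Section~\ref{subsec:expansion}.

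\begin{corollary}
Let $\sum_jA_j(q^N,q)J_{N+j}(q)=0$ be a recurrence with polynomial coefficients. Then, as formal series,
\begin{align}
 \sum_jA_j(X,\zeta e^\hbar)\,\psi_{c+aj}(s+jk\hbar)=0 .
\end{align}
\end{corollary}

\begin{proof}
Take $m=1$ and $s\in(0,\kappa)$, so that $\tilde q$ is exponentially small. At fixed $q$, the shift $N\mapsto N+j$ sends $(c,s)$ to $(c+aj,s+jk\hbar)$. Insert \eqref{eq:main}, which is locally uniform in $s$, and let $N\to\infty$ in a residue class.
\end{proof}

For $k=1$ there is no theta function, $\sC=\mathbb P^1_z$, and the $\omega_n^{(g)}$ are the differentials on the quotient curve used in \cite{HS}.

\begin{corollary}\label{cor:k=1}
For $k=1$ and $d=0$ we have $Z_0(\infty_\pm)=e^{\pm\hbar/24}$. Consequently,
\begin{align}
 \log\Phi_0=\sum_{2g-2+n>0}\frac{\hbar^{2g-2+n}}{n!}\Big(\frac12\int_0^z+\frac12\int_\infty^z\Big)^{\otimes n}\omega_n^{(g)} .
\end{align}
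\end{corollary}

The differential of this identity is the content of \cite[Theorem~1.1 and Lemma~5.2]{HS}, and its first two orders are checked in the appendix of that paper. We prove the corollary in Section~\ref{subsec:comparison}.

\section{Asymptotic vs non-perturbative wave functions}\label{sec:comparison}

We prove the second relation in \eqref{eq:main} by comparing $\Phi_d$ and $\Phi_d^{\np}$. Their coefficients have the same monodromy and are holomorphic on $\sC^\circ\setminus\mathcal R$. Sections~\ref{subsec:regular} and~\ref{subsec:np-regular} control them at $\mathcal R$, and Section~\ref{subsec:infinity} controls $\Phi_d$ at infinity. Section~\ref{subsec:comparison} shows that these properties determine the series.

\subsection{Regular series at a ramification point}\label{subsec:regular}
Fix $\rho\in\mathcal R$. Choose a local coordinate $\tau$ with $\tau\circ\sigma=-\tau$ and $\omega_1^{(0)}=d(\frac23\tau^3)$. Then $\lambda=\tau^2$ is a local coordinate on the $\xi$-line. In this subsection and the next, a prime denotes $\partial_\lambda$. The formal Gaussian integral at $v=\tau$,
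\begin{align}
 A=\frac1{\sqrt{\pi h}}\int e^{(\lambda v-v^3/3)/h}dv=\tau^{-1/2}e^{2\tau^3/3h}\big(1+O(h)\big),
\end{align}
satisfies $h^2A''=\lambda A$ and $hA'=\tau A\,(1+O(h))$.

Hence every $\psi\in A\cdot\mathbb C((\tau))[[h]]$ can be written uniquely as $\psi=fA+g\,hA'$ with $f,g\in\mathbb C((\lambda))[[h]]$. We call $[\psi]=f+\tau g$ the \emph{symbol} of $\psi$. Taking symbols commutes with multiplication by functions of $\lambda$, and the Airy equation gives
\begin{align}\label{eq:symbols}
 [h\psi']=\tau[\psi]+h(f'+\tau g'),\qquad [h^2\psi''-\lambda\psi]=h\,\partial_\tau[\psi]+h^2(f''+\tau g'').
\end{align}

A power series $\Phi$ in $h$ with coefficients meromorphic at $\rho$ is called \emph{regular} at $\rho$ if the symbol of $e^{2\tau^3/3h}(z-z^{-1})^{-1/2}\Phi$ has no poles. Regular series form a $\mathbb C[[h]]$-module. \emph{The first nonzero coefficient of a regular series is holomorphic at $\rho$}, because it equals the first nonzero coefficient of the symbol, up to a unit.

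\begin{lemma}\label{lem:FGI-regular}
The series $\Phi_d$ is regular at every point of $\mathcal R$.
\end{lemma}

\begin{proof}
The branches $\ell$ are holomorphic near $\rho$. By \eqref{eq:norm}, at $\rho$ we have $\partial_tV=\partial_t^2V=0$, while $\partial_t^3V\neq0$ and $\partial_\xi\partial_tV=T_k'(\xi)\neq0$. By the theorem of Chester, Friedman and Ursell \cite{CFU}, a holomorphic change of variable $t\mapsto v$ brings $V$ to the form $V_0(\xi)+\lambda v-v^3/3$. The coefficient of $v$ is our $\lambda$, since the odd part of the critical value is $\frac23\tau^3$ by \eqref{eq:dS0}.

After removing $e^{V_0/h}$, the integrand of \eqref{eq:FGI} becomes $e^{(\lambda v-v^3/3)/h}\alpha\,dv$, where the coefficients of $\alpha$ are holomorphic in $(v,\lambda)$. Write $\alpha=\alpha_0(\lambda)+\alpha_1(\lambda)v+(\lambda-v^2)\alpha_2$. Integration by parts replaces the last term by $-h\,\partial_v\alpha_2$. Iterating, we reduce $\alpha$ to $f+gv$, where $f,g$ have coefficients holomorphic in $\lambda$. The integral is then a constant multiple of $fA+g\,hA'$.
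\end{proof}

\subsection{Regularity of the non-perturbative wave function}\label{subsec:np-regular}

\begin{lemma}\label{lem:np-regular}
The series $D_dZ_d$ is regular at every point of $\mathcal R$.
\end{lemma}

We use only the loop equations. The differential equation below is a local form of the equations used to construct quantum curves in \cite{MO,EGMO}.

\subsubsection{Reduction to perturbative wave functions}
Fix $o\notin\mathcal R$. Let $\gamma$ be any finite linear combination of integrations along paths in $\sC\setminus\mathcal R$ and evaluations at points of $\sC\setminus\mathcal R$. For $p$ near $\rho$, with coordinates $\tau$ and $\lambda$, put $I=\int_o^p+\gamma$ and
\begin{align}
 \psi_\gamma=\frac{e^{2\tau^3/3h}}{E(p,o)\sqrt{d\lambda}}\exp\bigg(\int_\rho^p\gamma(B)+\sum_{2g-2+n>0}\frac{h^{2g-2+n}}{n!}I^{\otimes n}\omega_n^{(g)}\bigg).
\end{align}
Multiply a term of \eqref{eq:Z} by $e^{2\tau^3/3h}(z-z^{-1})^{-1/2}D_d$. The result is a constant times $\sqrt{d\lambda/d\xi}\;\psi_\gamma$, where $o=\infty_+$ and $\gamma=(\frac12-d)\int_{\infty_-}^{\infty_+}+\mathbf n\cdot\oint_{\mathfrak B}$. The lattice sum converges coefficientwise. So it suffices to prove that no symbol $[\psi_\gamma]$ has a pole.

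\subsubsection{A differential equation}
Write $\psi=\psi_\gamma$. For $n=1,2$ and points $p_i$ near $\rho$, with coordinates $\tau_i$ and $\lambda_i$, put
\begin{align}
 W_n(p_1,\dots,p_n)=\sum_{g,j\geq0}\frac{h^{2g-2+n+j}}{j!}\,\frac{I^{\otimes j}\omega^{(g)}_{n+j}(p_1,\dots,p_n,\cdot)}{d\lambda_1\cdots d\lambda_n}.
\end{align}
These depend on $p$ through $I$. We have $W_1(p_1)=\tau_1/h+W(p_1)$, where $W$ is a power series in $h$. The definitions give
\begin{align}\label{eq:W}
 \partial_\lambda W_1(p_1)=W_2(p_1,p),\qquad W_1(p_1)=\frac1{\lambda_1-\lambda}+\frac{\psi'}\psi+O(\lambda_1-\lambda)\quad\text{as }p_1\to p .
\end{align}
Consider the two functions of $\lambda_1$
\begin{align}
 L=W_1(p_1)+W_1(\sigma p_1),\qquad K=W_2(p_1,\sigma p_1)+W_1(p_1)W_1(\sigma p_1).
\end{align}
Applying $I$ to the spectator variables in \eqref{eq:loop} shows that both are holomorphic at $\lambda_1=0$. On a small disk that avoids $o$ and the support of $\gamma$, their only singularity is therefore a simple pole at $\lambda_1=\lambda$.

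Let $L^\circ$ and $K^\circ$ be the constant terms of their Laurent expansions at this pole. By \eqref{eq:W},
\begin{align}
 L^\circ=\frac{\psi'}\psi+W_1(\sigma p),\qquad
 K^\circ=W_2(p,\sigma p)+\partial_{\lambda_1}W_1(\sigma p_1)\big|_{p_1=p}+W_1(\sigma p)\frac{\psi'}\psi=\frac{\big(W_1(\sigma p)\psi\big)'}{\psi}.
\end{align}
Eliminating $W_1(\sigma p)$ gives $\psi''=(L^\circ\psi)'-K^\circ\psi$, that is,
\begin{align}\label{eq:ODE}
 h^2\psi''-\lambda\psi=h\,(h\psi_1'+\psi_2),\qquad \psi_1=L^\circ\psi,\qquad \psi_2=-(hK^\circ+\lambda/h)\psi .
\end{align}

By Cauchy's formula, $L^\circ=\frac1{2\pi\I}\oint L\,d\lambda_1/(\lambda_1-\lambda)$ over the boundary of the disk, and likewise for $K^\circ$. The term $-\lambda_1/h^2$ of $K$ cancels the term $\lambda/h$ in $\psi_2$. Hence $\psi_1$ and $\psi_2$ are contour integrals, against kernels holomorphic in $\lambda$, of
\begin{align}\label{eq:insertions}
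 W(p_1)\psi,\qquad W(\sigma p_1)\psi,\qquad h\big(W(p_1)W(\sigma p_1)+W_2(p_1,\sigma p_1)\big)\psi .
\end{align}

Now add to $\gamma$ the evaluations at $p_1$ and $\sigma p_1$ with variable weights. The expressions \eqref{eq:insertions} are linear combinations of $\psi_\gamma$ and of its first and second derivatives in these weights, taken at zero weights. The coefficients of these combinations are independent of $p$ and polynomial in $h$.

\subsubsection{Elimination of the poles}
Suppose that some symbol $[\psi_\gamma]$ has a pole. Let $r$ be the least order in $h$ at which this happens for some $\gamma$. Only finitely many $\omega_n^{(g)}$ enter this order, so the orders of these poles are bounded independently of $\gamma$. Let $e\geq1$ be the largest one, and take $\psi=\psi_\gamma$ that attains it.

If a Laurent coefficient of the symbol vanishes for all $\gamma$, then it also vanishes for derivatives in the weights and for contour integrals of them. So $[\psi_1]$ and $[\psi_2]$ have no poles below order $h^r$, and have poles of order at most $e$ at order $h^r$.

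Take the coefficient of $h^{r+1}$ in the symbol of \eqref{eq:ODE}, using \eqref{eq:symbols}. With a subscript denoting the coefficient of $h^r$, we get
\begin{align}
 \partial_\tau[\psi]_r\equiv\tau[\psi_1]_r+[\psi_2]_r\pmod{\mathbb C[[\tau]]}.
\end{align}
The left-hand side has a pole of order $e+1$, and the right-hand side has one of order at most $e$. This contradiction proves Lemma~\ref{lem:np-regular}.

\subsection{Behavior at infinity}\label{subsec:infinity}

\begin{lemma}\label{lem:infinity}
Near $\infty_\pm$ we have
\begin{align}\label{eq:infinity}
 \frac{\Phi_d}{\sqrt{z-z^{-1}}}=\epsilon_\pm\sqrt k\;\xi^{\pm d-1/2}\Big(e^{(\pm\frac1{24}-d)\hbar}+O(\xi^{-1})\Big).
\end{align}
Here $\epsilon_\pm$ are roots of unity, and every coefficient of the bracket is holomorphic at $\infty_\pm$.
\end{lemma}

\begin{proof}
The substitution $(u,t,\zeta,h,d)\mapsto(u^{-1},-t,\zeta^{-1},-h,-d)$ preserves $u^d\Pi$, because $P(u)=P(u^{-1})$. It exchanges $p$ and $\sigma p$, so it suffices to treat $\infty_+$. There we choose $X\sim\xi$, so that $z/w\to1$.

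Consider the family
\begin{align}
 P_{\alpha,\beta}(v)=\alpha^{-1}(1-v)(1-\beta/v),\qquad V=-kt\log\alpha-\Li_2(e^t)+\Li_2(\beta^ke^{-t}),
\end{align}
for small $\alpha\neq0$ and small $\beta$. The critical point equation is $(1-e^t)(1-\beta^ke^{-t})=\alpha^k$. It has a solution $e^{t_*}$ close to $1$ that is holomorphic at $(\alpha,\beta)=(0,0)$, and this critical point is nondegenerate. Write
\begin{align}
 \mathcal I_d[P_{\alpha,\beta}]=\sqrt{2\pi/h}\;e^{S(\alpha,\beta)/h}\,U_d(\alpha,\beta),
\end{align}
where $S$ is the critical value. Setting $u=Xv$ shows that the left-hand side of \eqref{eq:infinity} is $X^dU_d(X^{-1},X^{-2})$, up to a root of unity.

\subsubsection*{The case $\beta=0$}
Let $0<\alpha<1$, $\hbar>0$, and $Q=q^{-1}$. Euler's identity gives
\begin{align}\label{eq:Euler}
 \sum_{n\geq1}\alpha^nQ^{dn}(Q^n;Q)_\infty=\alpha Q^d\,\frac{(Q;Q)_\infty}{(\alpha Q^d;Q)_\infty}.
\end{align}
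Put $v=Q^n$ and $t=-kn\hbar$. By the Euler--Maclaurin formula, the summand is asymptotic to $\alpha^{1/2}v^d\,\Pi(t;v)$, locally uniformly for $t<0$. The function $V$ is real and strictly concave there, with its maximum at $e^t=1-\alpha^k$. The ratio of the terms $n+k$ and $n$ has modulus $\alpha^k/|1-e^t+O(\hbar)|$, up to a factor $1+O(\hbar)$, so both tails are negligible. Laplace's method in each residue class of $n$ now gives
\begin{align}\label{eq:beta=0}
 \mathcal I_d[P_{\alpha,0}]\sim\alpha^{1/2}Q^d\,\frac{(Q;Q)_\infty}{(\alpha Q^d;Q)_\infty}.
\end{align}
The transformation law of the Dedekind eta function \cite[Theorem~3.4]{Apo} shows that, up to an exponentially small relative error,
\begin{align}
 (Q;Q)_\infty=\epsilon\sqrt{2\pi/k\hbar}\;e^{-\pi^2/6h+\hbar/24}
\end{align}
for a root of unity $\epsilon$. Also $(\alpha Q^d;Q)_\infty^{-1}\sim e^{\Li_2(\alpha^k)/h}(1+O(\alpha))$, with coefficients holomorphic at $\alpha=0$. Therefore
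\begin{align}\label{eq:U0}
 U_d(\alpha,0)=\epsilon\zeta^{-d}\sqrt k\,\alpha^{1/2}\big(e^{(\frac1{24}-d)\hbar}+O(\alpha)\big).
\end{align}
This extends to small complex $\alpha$ by analytic continuation.

\subsubsection*{Dependence on $\beta$}
As a power series in $\beta$, the contribution of the factor $1-\beta/v$ to $\Pi$ is
\begin{align}
 \exp\Big(-\sum_{l\geq1}\frac{(\beta/v)^l}{l(1-q^l)}\Big)=\sum_{n\geq0}c_n(q)\beta^nv^{-n},
\end{align}
where the rational functions $c_n(q)$ are expanded in Laurent series in $\hbar$. Differentiate under the integral sign at $\beta=0$ and use \eqref{eq:beta=0}. This gives an identity of Taylor series in $\beta$:
\begin{align}
 \frac{\mathcal I_d[P_{\alpha,\beta}]}{\mathcal I_d[P_{\alpha,0}]}=\sum_{n\geq0}c_n(q)\beta^n\,\frac{\mathcal I_{d-n}[P_{\alpha,0}]}{\mathcal I_d[P_{\alpha,0}]}
 =\sum_{n\geq0}\frac{c_n(q)\,(q\beta)^n}{\prod_{j=1}^n(1-\alpha q^{j-d})}.
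\end{align}
On the right, the coefficient of each monomial $\beta^n\hbar^r$ is holomorphic at $\alpha=0$. The function $S(\alpha,\beta)-S(\alpha,0)$ is holomorphic at $(0,0)$, since $\partial_\beta S$ is.

Now take any $\hbar$-coefficient of $U_d(\alpha,\beta)/U_d(\alpha,0)$. It is holomorphic for small $\beta$ and small $\alpha\neq0$, and we have just seen that its Taylor coefficients in $\beta$ are holomorphic at $\alpha=0$. So its Laurent expansion in $\alpha$ has no negative powers. Thus the ratio is holomorphic at $(0,0)$, where it equals $1$. Together with \eqref{eq:U0}, this proves \eqref{eq:infinity}.
\end{proof}

\subsection{Comparison of the wave functions}\label{subsec:comparison}
Let $\mathcal H_d$ be the space of holomorphic functions on the universal cover of $\sC^\circ$ that have monodromy $\chi$ and are $O(|\xi|^{(k-1)/2\pm d})$ at $\infty_\pm$. By Lemmas~\ref{lem:chi} and~\ref{lem:infinity}, $F_d$ belongs to $\mathcal H_d$ and has exactly this growth at both points.

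\begin{lemma}\label{lem:sections}
We have $\mathcal H_d=\mathbb C\,F_d$. The leading coefficient of $Z_d(\infty_+)$ is nonzero.
\end{lemma}

\begin{proof}
For holomorphic functions $f,g$ with monodromy $\chi$, put
\begin{align}
 \Wr(f,g)=\frac{f(p)g(\sigma p)-f(\sigma p)g(p)}{z-z^{-1}},
\end{align}
using any lifts of $p$ and $\sigma p$. A change of lifts multiplies it by a $k$-th root of unity. Near a point of $\mathcal R$ we may take both lifts in one disk, so there is no pole. Hence $\Wr(f,g)^k$ is a holomorphic function on $\sC^\circ$, and it is constant if it is bounded.

At infinity $|z-z^{-1}|\sim|\xi|^k$. Therefore $|\Wr(F_d,F_{d+1})|$ has a finite nonzero limit, and it is a nonzero constant. For $f\in\mathcal H_d$, we find in the same way that $\Wr(f,F_{d+1})$ is bounded, hence locally constant, and that $\Wr(F_d,f)=O(\xi^{-1})$, hence zero. Cramer's rule
\begin{align}
 \Wr(F_d,F_{d+1})\,f=\Wr(f,F_{d+1})\,F_d+\Wr(F_d,f)\,F_{d+1}
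\end{align}
now shows that $f\in\mathbb C\,F_d$.

The function $\Theta[\mu,\nu](\int_\bullet\eta)$ is a section of the line bundle $\mathcal L$ of degree $k-1$ defined by its multipliers. Multiplication by $D_d$ identifies $H^0(\sC,\mathcal L)$ with $\mathcal H_d$. By Riemann's vanishing theorem \cite[Chapter~I]{Fay}, the theta function vanishes at a point if and only if $\mathcal L$ has a nonzero section that vanishes there. This does not happen at $\infty_+$, because $F_d$ has maximal growth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first relation in \eqref{eq:main} is Proposition~\ref{prop:expansion}. For the second one, consider
\begin{align}
 \Phi_d-\epsilon_+\sqrt k\,e^{(\frac1{24}-d)\hbar}\,\Phi_d^{\np}.
\end{align}
Its coefficients have monodromy $\chi$ and are holomorphic on $\sC^\circ\setminus\mathcal R$. By Lemma~\ref{lem:infinity} and \eqref{eq:Psi-np}, they are $O(|\xi|^{(k-1)/2-d})$ at $\infty_-$ and $o(|\xi|^{(k-1)/2+d})$ at $\infty_+$. By Lemmas~\ref{lem:FGI-regular} and~\ref{lem:np-regular}, the series is regular at $\mathcal R$.

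Suppose that the series is not zero. Its first nonzero coefficient is then holomorphic at $\mathcal R$, so it lies in $\mathcal H_d$. By Lemma~\ref{lem:sections} it is a nonzero multiple of $F_d$. This contradicts the estimate at $\infty_+$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:k=1}]
For $k=1$ we have $F_d=z^d$, and Theorem~\ref{thm:main} reads
\begin{align}\label{eq:k=1}
 z^{-d}\Phi_d=e^{(\frac1{24}-d)\hbar}\,Z_d(p)/Z_d(\infty_+).
\end{align}
Put
\begin{align}
 \mathcal F(x)=\sum_{2g-2+n>0}\frac{\hbar^{2g-2+n}x^n}{n!}\Big(\int_{\infty_-}^{\infty_+}\Big)^{\otimes n}\omega_n^{(g)},
\end{align}
so that $\log Z_d(\infty_\pm)=\mathcal F(\pm\frac12-d)$. Evaluate \eqref{eq:k=1} at $\infty_-$ and use Lemma~\ref{lem:infinity}. We get $\mathcal F(\frac12-d)-\mathcal F(-\frac12-d)=\hbar/12$ for every $d\in\mathbb Z$.

Each $\hbar$-coefficient of $\mathcal F$ is a polynomial in $x$ that vanishes at $0$. Hence $\mathcal F(x)=x\hbar/12$. So $Z_0(\infty_\pm)=e^{\pm\hbar/24}$, and \eqref{eq:k=1} gives $\Phi_0=Z_0$.
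\end{proof}

\appendix

\section{The root of unity \texorpdfstring{$\zeta=-1$}{-1}}
We illustrate Theorem~\ref{thm:main} in the first case of positive genus. For $k=2$ the curve $\sC$ is the elliptic curve $z+z^{-1}=\xi^2-3$, and $h=4\hbar$. Formula \eqref{eq:F} gives
\begin{align}
 F_0=P(u)^{1/2}+P(-u)^{1/2}=\sqrt{2(\xi+1)}.
\end{align}
So $\chi$ is the monodromy of $\sqrt{\xi+1}$. The single zero of the theta function is the ramification point $(\xi,z)=(-1,-1)$.

Put $C=z+z^{-1}$ and $\Delta=z-z^{-1}$. One step of the Gaussian expansion gives
\begin{align}
 \frac{F_{0,1}}{F_0}=\frac{C^3+2C^2-4C+12}{24\,\Delta^3}-\frac{\Delta}{32\,(\xi+1)^2}.
\end{align}
The first term is the coefficient $S_2$ of \cite{HS}, which is the whole answer for $k=1$. The second term does not descend to the curve of \cite{HS}.

This formula shows the properties used in Section~\ref{sec:comparison}. At $\infty_+$ its value is $\frac1{24}-\frac1{32}=\frac1{96}$, and $h/96=\hbar/24$, as in Lemma~\ref{lem:infinity}. At $(\xi,z)=(-1,-1)$, the second term changes the leading pole from $20/(24\Delta^3)$ to $-28/(24\Delta^3)$. The ratio $-7/5$ is the ratio of the first corrections to $hA'$ and to $A$, as regularity requires at a zero of the amplitude.

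At the point of Corollary~\ref{cor:kashaev} the value is $41/(288\sqrt{-3})$. For odd $N$ we obtain
\begin{align}
 J_N\big(-e^{\pi\I/N}\big)=3^{1/4}N^{3/2}e^{N\operatorname{Vol}(4_1)/4\pi}\Big(1+\frac{41\pi}{72\sqrt3\,N}+O(N^{-2})\Big).
\end{align}

\end{document}
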